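\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ah}{\widehat{\mathcal{A}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\Cooc}{C_c^\infty}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
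\DeclareMathOperator{\SL}{SL}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[Green hyperbolicity and spin]{Green-hyperbolic operators on vacuum spacetimes\\ have spin at most two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Green-hyperbolic operators, natural operators, higher spin, Velo--Zwanziger problem, plane-fronted waves, Born series, locally covariant quantum field theory}
\subjclass[2020]{58J45, 35L55, 81T20, 83C35}

\begin{document}

\begin{abstract}
A Lagrangian free field on curved spacetimes is described by a formally selfadjoint differential operator built naturally from the metric.
We show that if such an operator is Green hyperbolic on all globally hyperbolic solutions of the vacuum Einstein equations and has no ghosts on Minkowski space, then its particles have spin at most two.
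The order of the operator, the auxiliary fields, the masses, and the couplings to curvature are arbitrary.
The bound is attained by the Fierz--Pauli operator.
The proof shows that, on plane-fronted gravitational waves, every such operator reduces to a multiplet of Klein--Gordon operators.
\end{abstract}

\maketitle

\section*{Introduction}

A formally selfadjoint operator which is given by the same geometric formula on every spacetime, and which is Green hyperbolic, can be quantized and yields a locally covariant quantum field theory \cite{BFV03,BG12,B15}.
A physical theory must satisfy a positivity condition as well.
For fields of higher spin these requirements are hard to reconcile.
Buchdahl operators, for instance, are Green hyperbolic but not of positive type, as B\"ar points out at the end of \cite{B15}.
Whether a better field equation can remove the conflict is a problem which goes back to Fierz and Pauli \cite{FP39}, Buchdahl \cite{Bu58}, and Velo and Zwanziger \cite{VZ69}.

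In this paper we solve the problem for Lagrangian equations without gauge symmetry on the solutions of the vacuum Einstein equations.
We prove that \emph{a natural, formally selfadjoint operator which is Green hyperbolic on all globally hyperbolic Ricci-flat spacetimes, and which has no ghosts on Minkowski space, describes only particles of spin at most two}.
Nothing is assumed about its order or its principal symbol.
It may contain any finite number of fields and any smooth dependence on the curvature and finitely many of its derivatives.
Massive particles of spin $0$, $\frac12$, $1$, $\frac32$, and $2$ do occur.

Earlier results either restrict the form of the equation or rest on physical arguments.
Hack and Makedonski \cite{HM13} exclude a large class of first-order equations for spin $\frac32$ on general spacetimes.
Their obstruction disappears in vacuum.
Cortese, Rahman, and Sivakumar \cite{CRS14} deform the wave equation and the divergence constraint for a single symmetric tensor field.
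For spin at least three they meet a condition on the derivative of the Weyl tensor.
Afkhami-Jeddi, Kundu, and Tajdini \cite{AKT19} argue for the bound two in theories with dynamical gravity.
They use eikonal scattering and the causality test with shock waves of \cite{CEMZ16}, and we owe the idea of testing with plane-fronted waves to these two papers.
Arkani-Hamed, Huang, and Huang \cite{AHH21} noticed that the simplest candidate for the gravitational Compton amplitude has an unphysical pole if the spin exceeds two.
That pole can be removed by changing the amplitude, so it is no obstruction by itself.
Our main task is to show that Green hyperbolicity forbids any such change.

The first section defines natural operators and their spin, states the theorem, and gives the examples which show that it is sharp.

In the second section we restrict the operator to plane-fronted waves.
Green hyperbolicity is a qualitative assumption about each spacetime separately.
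By gluing infinitely many waves we turn it into an estimate which is uniform in the wave.

The third section contains the main analytic step.
We expand the advanced Green's operator in powers of the amplitude of the wave and show that the $j^\mathrm{th}$ term grows at most like the $(N+j)^\mathrm{th}$ power of the frequency, with $N$ independent of $j$.
This is a necessary condition for well-posedness in the spirit of Lax and Mizohata \cite{L57,M61}, and it is akin to the Regge bounds conjectured for scattering amplitudes \cite{CG20}.
The proof borrows a device from the theory of separately analytic functions \cite{S69}.

In the fourth section we combine this bound with positivity and causality.
The outcome is an equivalence principle: on plane-fronted waves the operator reduces to Klein--Gordon operators, and all couplings to curvature drop out.

In the last section we use this to compute the scattering on two waves of opposite helicity.
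The answer is the amplitude of \cite{AHH21}, and the absence of its pole gives the bound on the spin.
We close with the extension to higher dimensions.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Natural Operators}

A \emph{spacetime} is an oriented and time oriented Lorentzian manifold of signature $(-+++)$ with a spin structure.
It is a \emph{vacuum} spacetime if it is Ricci flat.
The letters $C$ and $c$ denote positive constants which may change from line to line.

\subsection{Green-hyperbolic operators}
We use the terminology of \cite{B15}.
Advanced and retarded Green's operators of $P$ are linear maps $G_\pm$ from test sections to smooth sections with $PG_\pm f=G_\pm Pf=f$ and $\supp(G_\pm f)\subset J^\pm(\supp f)$.
The operator $P$ is \emph{Green hyperbolic} if it and its formal dual have both.
We put $G:=G_+-G_-$.

The following facts on globally hyperbolic manifolds are taken from \cite{B15}.
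Green's operators are continuous and unique (Cor.~3.11 and 3.12).
They restrict to the Green's operators of causally compatible, globally hyperbolic open subsets (Lemma~3.6).
They extend to inverses of $P$ on sections with past-compact or future-compact support, with the same support property (Thm.~3.8).
Wave operators, Dirac-type operators, and compositions of Green-hyperbolic operators are Green hyperbolic (Ex.~3.3 and 3.16, Cor.~3.13).

\subsection{Admissible and ghost-free operators}
Let $\rho$ be a representation of the real Lie group $\SL(2,\C)$ on a finite-dimensional complex vector space $V$.
Let $\<\cdot,\cdot\>$ be an invariant Hermitian form on $V$ which is nondegenerate but possibly indefinite.
Every spacetime then carries an associated bundle with fiber $V$, fiber metric, and connection $\nabla$.
Estimates refer to an auxiliary norm on $V$.

\begin{dfn}\label{def:natural}
A \emph{natural operator} assigns to each spacetime the operator
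\[
P=\sum_{l=0}^d\Theta_l(R,\nabla R,\ldots,\nabla^dR)\,\nabla^l
\]
on sections of this bundle.
Here $R$ is the curvature tensor and the $\Theta_l$ are fixed smooth equivariant maps from $\bigoplus_{i=0}^d(\R^{4*})^{\otimes(4+i)}$ to $\Hom((\R^{4*})^{\otimes l}\otimes V,V)$.
We call $P$ \emph{admissible} if it is formally selfadjoint and Green hyperbolic on every globally hyperbolic vacuum spacetime.
\end{dfn}

\begin{dfn}\label{def:ghost}
An admissible operator is \emph{ghost free} if, on Minkowski space with inertial time $t$, at least one of the real quadratic forms
\[
f\mapsto i\int\<f,Gf\>\,\mathrm{dV}
\qquad\mbox{and}\qquad
f\mapsto\int\<f,\partial_tGf\>\,\mathrm{dV}
\]
on test sections is semidefinite.
\end{dfn}

The first form is the anticommutator of the fermionic quantization.
The second is, up to a constant, the energy of the solution $Gf$.
Thus we allow either statistics, and we require positivity on Minkowski space only.

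\subsection{Minkowski space}
We use coordinates $(u,v,x)$ with $x\in\R^2$, in which the Minkowski metric is $g_0=-2\,du\,dv+dx_1^2+dx_2^2$ and $t=(u+v)/\sqrt2$.
For $\xi=(\omega,p,k)\in\C\times\C\times\C^2$ we put $k_\pm:=k_1\pm ik_2$ and
\[
e_\xi:=e^{-i\omega u-ipv+ik\cdot x},\qquad
\hat\xi:=\begin{pmatrix}2\omega&k_+\\k_-&p\end{pmatrix},\qquad
\mu(\xi):=\det\hat\xi=2\omega p-k\cdot k .
\]
Then $\Box e_\xi=\mu(\xi)e_\xi$.
The complexified group $\SL(2,\C)\times\SL(2,\C)$ acts by $\hat\xi\mapsto a\,\hat\xi\,{}^ta'$, and $\rho$ extends holomorphically to it.
We will need the \emph{boosts}, \emph{rotations}, and \emph{null rotations}
\begin{gather*}
\lambda_p:=\big(\diag(p^{-1/2},p^{1/2}),\diag(p^{-1/2},p^{1/2})\big),\qquad
r_\zeta:=\big(\diag(\zeta,\zeta^{-1}),\diag(\zeta^{-1},\zeta)\big),\\
n_b:=\left(\begin{pmatrix}1&b_+\\0&1\end{pmatrix},\begin{pmatrix}1&b_-\\0&1\end{pmatrix}\right),\quad b\in\C^2 .
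\end{gather*}
The null rotation $n_b$ preserves $p$ and replaces $k$ by $k+pb$.
We have $\lambda_pn_b\lambda_p^{-1}=n_{b/p}$.

On Minkowski space a natural operator has constant coefficients.
We denote it by $P_0$.
Its symbol, defined by $P_0e_\xi=P_0(\xi)e_\xi$, satisfies $P_0(\lambda\xi)=\rho(\lambda)P_0(\xi)\rho(\lambda)^{-1}$ for all $\lambda$ in the complexified group.

\begin{lem}\label{lem:flat}
Let $P$ be admissible and ghost free.
After replacing $P$ by $-P$ if necessary, there are a finite set $\fm\subset[0,\infty)$ and $\End(V)$-valued polynomials $Q$ and $\Pi_m$ with
\begin{equation}\label{eq:poles}
P_0(\xi)^{-1}=Q(\xi)+\sum_{m\in\fm}\frac{\Pi_m(\xi)}{\mu(\xi)-m^2}.
\end{equation}
If $\xi\ne0$ and $\mu(\xi)=m^2$, then $\Pi_m(\xi)P_0(\xi)=0$ and the image of $\Pi_m(\xi)$ is $\ker P_0(\xi)$.
If moreover $\xi$ is real and $p>0$, then $\<w,\Pi_m(\xi)w\>\ge0$ for all $w\in V$.
\end{lem}

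\begin{proof}
By invariance, $\det P_0(\xi)=\pi(\mu(\xi))$ for a polynomial $\pi$.
If $\pi$ were zero, a nonzero polynomial vector in the kernel of $P_0(\xi)$ would produce compactly supported solutions.
Hence $\pi\neq0$, and $G_\pm$ is the adjugate of $P_0$ composed with the Green's operator of $\pi(\Box)$.

Write $\xi=(E,\vec k)$ in terms of energy and momentum.
After Fourier transformation in space, $iG$ and $-\partial_tG$ become convolution in $t$ with
\begin{equation}\label{eq:residues}
\sum_{E}\Res\big(E^\nu e^{-iEt}P_0(E,\vec k)^{-1}\big)
\end{equation}
for $\nu=0$ and $\nu=1$, respectively.
Use test sections $f_1(t)f_2(\vec x)w$ and let the Fourier transform of $f_2$ concentrate at one point.
We see that Definition~\ref{def:ghost} is equivalent to the following statement:
for one value of $\nu$ and up to one overall sign, the expectation of \eqref{eq:residues} in $w$ is a positive definite function of $t$, for all $\vec k$ and $w$.
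We absorb the sign in $P$.

A positive definite function is bounded, and ours is an exponential polynomial.
So all its frequencies are real and its coefficients are constant.
The coefficients are nonnegative by Bochner's theorem.
By polarization, the poles $E\neq0$ of $P_0(E,\vec k)^{-1}$ are real and simple, and the residues at $E>0$ are nonnegative.
Every zero of $\det P_0$ is a pole.
Taking $\vec k=0$ we find that the zeros of $\pi$ have the form $m^2$ with $m\ge0$.
Let $\fm$ be the set of these $m$.
Taking $\vec k\neq0$ we find that $\prod_m(\mu-m^2)\,P_0^{-1}$ is a polynomial.
This gives \eqref{eq:poles} and the sign of $\Pi_m$.

Multiplying $P_0P_0^{-1}=P_0^{-1}P_0=1$ by $\mu-m^2$ shows $P_0\Pi_m=\Pi_mP_0=0$ where $\mu=m^2$.
If $P_0(\xi)\phi=0$, choose $\eta$ with $d\mu_\xi(\eta)=1$ and let $s\to0$ in $\phi=P_0(\xi+s\eta)^{-1}P_0(\xi+s\eta)\phi$.
We obtain $\phi=\Pi_m(\xi)\,\partial_\eta P_0(\xi)\phi$.
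\end{proof}

The restriction of $\Pi_m$ to the quadric $\mu=m^2$ is determined by $P_0$ and is therefore equivariant.

\subsection{The spin}
The point $\xi_m:=(m^2/2,1,0)$ is fixed by the rotations.
Hence $\ker P_0(\xi_m)$ splits into subspaces on which $r_\zeta$ acts by $\zeta^{2h}$, with \emph{weights} $h\in\frac12\Z$.

\begin{dfn}
The \emph{spin} of $P$ is the largest value of $|h|$ which occurs for some $m\in\fm$.
\end{dfn}

For $m>0$ the kernel is a representation of the little group $\mathrm{SU}(2)$, and the largest weight is the largest spin which it contains.
For $m=0$ the weights are the helicities.
The main result of the paper is the following.

\begin{thm}\label{thm:main}
Every admissible, ghost-free natural operator has spin at most $2$.
\end{thm}

\subsection{Examples}
For $m>0$ the Klein--Gordon, Dirac, and Proca operators are admissible and ghost free, with spin $0$, $\frac12$, and $1$.
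The next two examples are also well known \cite{DW02,BGKP00}, and we briefly check them.

Suppose that $P$ is formally selfadjoint and that $\Sigma P$ is Green hyperbolic for some differential operator $\Sigma$.
Then so is $P\Sigma^*$.
On sections with past-compact or future-compact support, $P$ thus has a left and a right inverse with the correct support properties.
Hence $P$ is Green hyperbolic.
Note also that the residue in $E$ of $P_0^{-1}$ at a simple real pole is the inverse of the form $\<\phi,\partial_EP_0\,\phi\>$ on $\ker P_0$.
In both examples $\delta$ denotes the divergence $\nabla^a$.

\begin{ex}\label{ex:RS}
Let $\gamma_a\gamma_b+\gamma_b\gamma_a=2g_{ab}$ and $D=\gamma^a\nabla_a$.
For a spinor-valued one-form $\psi$ put $\tau\psi=\gamma^a\psi_a$, and for a spinor $\chi$ put $(\gamma\chi)_a=\gamma_a\chi$.
The \emph{Rarita--Schwinger operator} is
\[
P=D-m-\nabla\tau-\gamma\delta+\gamma(D+m)\tau .
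\]
In vacuum we have $\delta D=D\delta$ and $\delta\nabla=D^2$, and therefore
\[
\delta P=m(D\tau-\delta),\qquad \tau P=2(D\tau-\delta)+3m\tau .
\]
So $\tau$ and $\delta$ factor through $P$, and $\Sigma P=D-m$ for a suitable $\Sigma$.
The kernel of $P_0(\xi)$ consists of the solutions of the Dirac equation with $\tau\psi=\delta\psi=0$.
It has spin $\frac32$.
At rest its elements satisfy $\psi_0=0$, and $\<\psi,\partial_EP_0\psi\>$ is the definite Dirac form, with the same sign for both signs of $E$.
Thus the first form in Definition~\ref{def:ghost} is semidefinite.
\end{ex}

\begin{ex}\label{ex:FP}
On symmetric $2$-tensors let $\Box_Lh_{ab}=\Box h_{ab}+2R_{acbd}h^{cd}$.
The \emph{Fierz--Pauli operator} is
\[
(Ph)_{ab}=(\Box_L-m^2)h_{ab}-2\nabla_{(a}\delta h_{b)}+\nabla_a\nabla_b\tr h+g_{ab}\big(\delta\delta h-(\Box-m^2)\tr h\big).
\]
In vacuum,
\[
\delta Ph=-m^2(\delta h-d\tr h),\qquad \tr Ph=2\delta(\delta h-d\tr h)+3m^2\tr h .
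\]
So $\Sigma P=\Box_L-m^2$ for a suitable $\Sigma$.
The kernel of $P_0(\xi)$ consists of the traceless tensors on $\xi^\perp$ and has spin $2$.
On it, $\<h,\partial_EP_0h\>=2E\<h,h\>$.
Thus the second form in Definition~\ref{def:ghost} is semidefinite.
\end{ex}

\begin{cor}
Let $m>0$.
A particle of mass $m$ and spin $s$ is described by an admissible, ghost-free natural operator if and only if $s\le2$.\hfill\qed
\end{cor}

\begin{rem}
Neither positivity nor selfadjointness can be dropped.
The operator $\Box-m^2$ on symmetric tensors of rank $s$ is admissible for every $s$, but it has ghosts if $s\ge1$.
On the $2s$-fold symmetric power of a half-spinor bundle, $\Box-m^2$ is Green hyperbolic and describes spin $s$ and nothing else \cite{OS22}, but for $s>0$ this bundle has no invariant Hermitian form.
\end{rem}

From now on $P$ is admissible and ghost free, with its sign chosen as in Lemma~\ref{lem:flat}.

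%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Plane-Fronted Waves}

\subsection{The operator on a wave}
A \emph{profile} is a smooth real function $H(u,x)$ with $\Delta H=0$, where $\Delta=\partial_{x_1}^2+\partial_{x_2}^2$.
The metric
\[
g_H:=g_0+H\,du^2
\]
is then Ricci flat.
Its volume element is that of $g_0$, and its inverse is given on covectors by $g_H^{-1}(\theta,\theta)=-2\theta_u\theta_v-H\theta_v^2+|\theta_x|^2$.
We trivialize all bundles by the frame $(\partial_u+\frac H2\partial_v,\partial_v,\partial_{x_1},\partial_{x_2})$ and write $P_H$ for the operator belonging to $g_H$.

Let $\A$ be the algebra of differential operators in $(u,x)$ whose coefficients are complex polynomials in the derivatives $\partial_u^l\partial_x^\nu H$ of an unspecified profile.
Two such operators are identified if they agree for all profiles.
The only relations among the coefficients are those which follow from $\Delta H=0$, so we may also insert complex harmonic functions for $H$.
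The algebra $\A$ is graded by the degree in $H$ and is closed under formal adjoints.
Let $\Ah$ be its completion with respect to the degree.
We use the same letters for matrices over $\A$ and $\Ah$.
An element is called \emph{transverse} if it differentiates its argument with respect to $x$ only.

For $T\in\Ah$ let $T^{(p)}$ be the result of the substitution
\begin{equation}\label{eq:subst}
\partial_u\mapsto p\,\partial_u,\qquad
\partial_u^l\partial_x^\nu H\mapsto p^{2+l}\,\partial_u^l\partial_x^\nu H .
\end{equation}
This substitution respects products and, for real $p$, adjoints.
We write $T_H^{(p)}$ if we want to indicate the profile.

\begin{lem}\label{lem:boost}
There is a selfadjoint $\sP\in\A$ such that, for all $p\neq0$ and all $V$-valued functions $\psi(u,x)$,
\[
P_H(e^{-ipv}\psi)=e^{-ipv}\rho(\lambda_p)\,\sP_H^{(p)}\,\rho(\lambda_p)^{-1}\psi .
\]
\end{lem}

\begin{proof}
The coefficients of $P_H$ are smooth functions of finitely many derivatives of $H$.
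For $s>0$ the map $(u,v,x)\mapsto(su,v/s,x)$ pulls $g_H$ back to the metric with profile $s^2H(su,x)$, and it changes the frame by a constant boost.
Choose a basis of $V$ in which the boosts are diagonal.
By naturality, each matrix entry of each coefficient is homogeneous under the scaling of $\partial_u^l\partial_x^\nu H$ by $s^{2+l}$.
All these exponents are positive, so Taylor's formula for $s\to0$ shows that the entry is a polynomial.
Let $\sP$ be the operator induced for $p=1$.
The boost with $s=p$ gives the formula for $p>0$, and it extends analytically to all $p\ne0$.
\end{proof}

\subsection{A uniform estimate}
Write $(t,\vec x)$ for inertial coordinates of $g_0$, and put
\[
\Omega_r:=\{2|t|+|\vec x|<r\},\qquad \mathcal{C}:=\{(u,x)\mid |u|\le1,\ |x|\le1\}.
\]
If $|H|\le\frac12$ on $\mathcal C$, then causal curves of $g_H$ in $\Omega_1$ have coordinate speed less than $2$.
Hence $(\Omega_r,g_H)$ is globally hyperbolic for $r\le1$, and every translate of a set $\Omega_{r'}$ which lies in $\Omega_r$ is causally convex there.
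Let $G_+^H$ be the advanced Green's operator of $P_H$ on $\Omega_r$.

\begin{prop}\label{prop:uniform}
There are $r\in(0,1]$, $N\in\N$, and $C_0\ge2$ such that
\[
\sup_{\Omega_{r/2}}|G_+^Hf|\le C_0\|f\|_{C^N}
\]
for all $f\in\Cooc(\Omega_{r/2},V)$ and all profiles on $\mathcal C$ with $\|H\|_{C^N(\mathcal C)}\le1/C_0$.
\end{prop}

\begin{proof}
For $l\ge4$ put $r_l:=4^{-l}$ and choose $\chi_l\in\Cooc((-2r_l,2r_l))$ equal to $1$ on $[-r_l,r_l]$.
Choose $C_l\ge l$ so large that $\|H\|_{C^l}\le1/C_l$ implies $\|\chi_l(u)H\|_{C^l}\le2^{-l}$.
Suppose the proposition is false.
Then for each $l$ there are $H_l$ and $f_l$ which violate it for $(r,N,C_0)=(r_l,l,C_l)$.
Put
\[
H(u,x):=\sum_{l\ge4}(\chi_lH_l)(u-2^{-l},x).
\]
The summands have disjoint supports and the sum converges in $C^\infty$.
Thus $H$ is a profile with $|H|\le\frac12$.
The advanced Green's operator of $P_H$ on $\Omega_1$ is continuous, so it satisfies an estimate $\sup_{\Omega_{1/2}}|G_+^Hf|\le C\|f\|_{C^{N'}}$ for $f\in\Cooc(\Omega_{1/2},V)$.
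The translate of $\Omega_{r_l}$ by $2^{-l}$ in the $u$-direction lies in $\Omega_{1/2}$.
There this operator restricts to the translate of $G_+^{H_l}$.
For $l\ge\max\{C,N'\}$ this contradicts the choice of $f_l$.
\end{proof}

We fix $r$ and $N$, and we call a profile \emph{small} if $\|H\|_{C^N(\mathcal C)}\le1/C_0$.

\begin{lem}\label{lem:weighted}
Let $H$ be small, $a\in\Cooc(\Omega_{r/2},V)$, and $X\in\Omega_{r/2}$.
Suppose that $|e_\xi|\le e^{-s}|e_\xi(X)|$ on $J^-(X)\cap\supp a$.
Then
\[
|G_+^H(e_\xi a)(X)|\le C(1+|\xi|)^Ne^{-s}\,|e_\xi(X)|\,\|a\|_{C^N}
\]
with $C$ independent of $H$, $a$, $X$, $\xi$, and $s$.
For fixed $H$, each derivative of $G_+^H(e_\xi a)$ obeys the same bound with larger $C$ and $N$.
\end{lem}

\begin{proof}
The function $\theta:=\log|e_\xi|$ is linear.
Let $\chi_0$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.
Multiplying $a$ by $\chi_0(\theta-\theta(X)+s)$ changes it by a section whose support does not meet $J^-(X)$.
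So this does not change $G_+^H(e_\xi a)$ near $X$.
Now apply Proposition~\ref{prop:uniform} or, for the last assertion, the continuity of $G_+^H$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The Growth of the Born Series}

\subsection{The Born terms}
In this section $H$ is a fixed profile which is a polynomial in $(u,x)$.
By Lemma~\ref{lem:boost}, and after enlarging $d$, we have
\[
P_{\eps H}=P_0+\eps P_1+\cdots+\eps^dP_d
\]
with operators $P_i$ of order at most $d$ which have polynomial coefficients.
The operators $P_i^\xi:=e_\xi^{-1}P_ie_\xi$ act on $\End(V)$-valued polynomials in $(u,x)$.
If $P_0(\xi)$ is invertible, then so is $P_0^\xi$, because the difference lowers the degree.
Define operators $G_j^\xi$ and polynomials $b_j(\xi)$ by the identity of formal power series
\[
P_{\eps H}^\xi\sum_{j\ge0}\eps^jG_j^\xi=1,\qquad b_j(\xi):=G_j^\xi1 .
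\]
The coefficients of $b_j$ are rational in $\xi$, with powers of $\prod_m(\mu-m^2)$ as denominators.
Put $\eta:=(\omega,k)$ and $D:=(i\partial_u,-i\partial_x)$.
Differentiating the defining identity with respect to $\eta$ gives the usual symbol formula
\begin{equation}\label{eq:symbol}
G_j^\xi a=\sum_\nu\frac1{\nu!}\,\partial_\eta^\nu b_j(\xi)\,D^\nu a .
\end{equation}

\subsection{The bound}
Let $\deg_p$ denote the degree of a rational function in the variable $p$, that is, the degree of the numerator minus that of the denominator.

\begin{thm}\label{thm:Born}
For all $j$ we have $\deg_pb_j\le N+j$, where $N$ is as in Proposition~\ref{prop:uniform}.
\end{thm}

A priori, each order in $\eps$ could cost many powers of $p$.
The idea of the proof is as follows.
Where the Born series converges well, the true solution is very close to a polynomial in $\eps$.
Causality makes the true solution holomorphic and polynomially bounded in the upper half-plane of $p$.
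The maximum principle then carries the approximation to higher frequencies, where it improves the bound on the Born terms.

\begin{proof}
(a) \emph{Weighted degrees.}
For $\alpha>1$ let $d_j(\alpha)$ be the degree of the rational function $b_j$ if $\eta$ has weight $1$, $p$ has weight $\alpha$, and $(u,x)$ has weight $0$.
The leading part of $\mu-m^2$ is $2\omega p$.
Hence the coefficients of $b_j$ are $O(\sigma^{d_j(\alpha)})$ as $\sigma\to\infty$ when $(\eta/\sigma,p/\sigma^\alpha)$ ranges over a compact subset of $\{\omega p\neq0\}$.
Conversely, if $b_j=O(\sigma^e)$ for all $(\eta/\sigma,p/\sigma^\alpha,u,x)$ in some nonempty open set, then $d_j(\alpha)\le e$.

\emph{Claim.}
Let $0<\delta<1<\alpha\le\beta$ and suppose that $d_j(\alpha)\le J+\beta j$ for some $J\ge0$ and all $j$.
Then
\[
d_j(\alpha')\le N\alpha'+\beta'j\quad\mbox{for all $j$, where}\quad \alpha':=\alpha+1-\delta,\quad\beta':=\beta+1+\delta .
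\]

The claim implies the theorem.
Namely, an application of $P_i^\xi$ or of $(P_0^\xi)^{-1}$ raises the weighted degree by a bounded amount.
So the hypothesis holds for $\alpha=2$ and suitable $\beta$ and $J$.
Now iterate the claim.
Since $d_j(\alpha)/\alpha\to\deg_pb_j$ as $\alpha\to\infty$, we get $\deg_pb_j\le N+j(1+\delta)/(1-\delta)$.
Finally let $\delta\to0$.

We prove the claim in steps (b) to (e).
The parameter $\sigma$ is large, and all constants are independent of it.

(b) \emph{The true solution.}
Let $\mathcal B$ be the closed polydisc of radius $\frac1{10}$ about $(\omega,k)=(i,0)$.
Consider complex $\xi$ and real $\eps$ with
\begin{equation}\label{eq:range}
\eta\in\sigma\mathcal B,\qquad \Im p\ge\sigma,\qquad |\eps|\Im p\le c_0\sigma .
\end{equation}
We fix $c_0$ so small that $\eps H$ is small and $|\eps H|\Im p\le\sigma/2$ on $\mathcal C$.
Put $\theta:=\log|e_\xi|$.
The covector $\theta':=d\theta-\frac\sigma4(du+dv)$ has $\theta'_u\ge0.65\sigma$, $0.75\sigma\le\theta'_v\le\Im p$, and $|\theta'_x|^2\le0.02\sigma^2$.
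So it is timelike for $g_{\eps H}$ and positive on future-directed causal vectors.
It follows that
\begin{equation}\label{eq:decay}
|e_\xi(X')|\le e^{-c\sigma|X-X'|}\,|e_\xi(X)|\quad\mbox{for }X'\in J^-(X).
\end{equation}
Choose $\chi\in\Cooc(\Omega_{r/2})$ equal to $1$ on $\Omega_{r/4}$.
For $X\in\Omega_{r/8}$ put
\[
\Gamma(\eps,\xi,X):=e_\xi(X)^{-1}\,G_+^{\eps H}(\chi e_\xi)(X)\in\End(V).
\]
This is an entire function of $\xi$.
In the range \eqref{eq:range}, Lemma~\ref{lem:weighted} gives
\begin{equation}\label{eq:Gamma1}
|\Gamma|\le C|p|^N .
\end{equation}
For any polynomial $b$ we have $\chi e_\xi b=G_+^{\eps H}P_{\eps H}(\chi e_\xi b)$.
Hence $\Gamma-b$ is the response to the source $e_\xi\big(\chi(1-P^\xi_{\eps H}b)-[P^\xi_{\eps H},\chi]b\big)$.
The commutator term vanishes on $\Omega_{r/4}$.
So \eqref{eq:decay} and Lemma~\ref{lem:weighted} give
\begin{equation}\label{eq:Gamma2}
|\Gamma-b(X)|\le C|p|^{N+d}\big(\|1-P_{\eps H}^\xi b\|_{C^N(\mathcal C)}+e^{-c\sigma}\|b\|_{C^{N+d}(\mathcal C)}\big).
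\end{equation}
From now on $\eta\in\sigma\mathcal B$ and $|\eps|\le\eps_0:=\sigma^{-\beta-\delta}$.
As $\beta\ge\alpha$, condition \eqref{eq:range} holds whenever $\Im p\ge\sigma$ and $|p|\le2\sigma^{\alpha+1}$.

(c) \emph{Approximation by polynomials in $\eps$.}
Let $\Im p\ge\sigma$ and $|p-i\sigma|=\sigma^\alpha$.
For a polynomial in $(u,x)$ let $\|\cdot\|$ be the sum of the norms of its coefficients.
This norm is submultiplicative.
On polynomials of degree at most $\sigma/100$ we have $\|D^\nu\|\le(\sigma/100)^{|\nu|}$ and $\|P_i^\xi\|\le C\sigma^{\alpha d}$.
Cauchy's estimate on a polydisc of radius $\sigma/10$, together with (a) and \eqref{eq:symbol}, gives $\|G_j^\xi\|\le C_j\sigma^{J+\beta j}$ on the same space.

Fix an integer $l$ with $l\delta>\alpha d+J$ and put
\[
\mathcal R:=1-P_{\eps H}^\xi\sum_{j<l}\eps^jG_j^\xi=-\sum_{j<l\le i+j}\eps^{i+j}P_i^\xi G_j^\xi .
\]
This operator raises the degree in $(u,x)$ by a bounded amount.
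On polynomials of degree at most $\sigma/100$ its norm is at most $C\sigma^{\alpha d+J-l\delta}$, which is less than $1/e$ for large $\sigma$.
Put $s_0:=\lfloor c_1\sigma\rfloor$ with $c_1$ so small that all polynomials below have degree at most $\sigma/100$, and
\[
b:=\sum_{j<l}\eps^jG_j^\xi\sum_{s<s_0}\mathcal R^s1 .
\]
Then $\|b\|\le C\sigma^J$ and $\|1-P_{\eps H}^\xi b\|=\|\mathcal R^{s_0}1\|\le Ce^{-s_0}$.
By \eqref{eq:Gamma2},
\begin{equation}\label{eq:approx}
|\Gamma-b(X)|\le Ce^{-c\sigma}.
\end{equation}
As a function of $\eps$, $b$ is a polynomial of degree at most $n:=(l+d)s_0=O(\sigma)$.

(d) \emph{Passing to higher frequencies.}
Let $\pi(\eps,\xi,X)$ be the polynomial in $\eps$ of degree at most $n$ which interpolates $\Gamma$ at the $n+1$ Chebyshev nodes of $[-\eps_0,\eps_0]$.
It is entire in $\xi$.
The interpolation operator has norm $O(\log n)$ with respect to the supremum norm \cite{DL93}.

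Fix $\eps$, $\eta$, and $X$, write $p=i\sigma+z$, and consider the half-annulus
\[
\Im z\ge0,\qquad \sigma^\alpha\le|z|\le\sigma^{\alpha+1}.
\]
By \eqref{eq:Gamma1} we have $|\Gamma-\pi|\le\sigma^C$ on it.
By \eqref{eq:approx} we have $|\Gamma-\pi|\le\sigma^Ce^{-c\sigma}$ on its inner arc.
The harmonic function
\[
h(z):=\Big(\frac{\sigma^\alpha}{|z|}-\frac{|z|}{\sigma^{\alpha+2}}\Big)\sin(\arg z)
\]
is at most $1$ on the inner arc and vanishes on the rest of the boundary.
The maximum principle yields $|\Gamma-\pi|\le\sigma^Ce^{-c\sigma h(z)}$.
If $|p/\sigma^{\alpha'}-i|<\frac12$, then $h(z)\ge c\sigma^{\delta-1}$.
For these $p$ we conclude
\begin{equation}\label{eq:approx2}
|\Gamma-\pi|\le Ce^{-c\sigma^\delta}
\quad\mbox{and}\quad
|\pi|\le C\sigma^{N\alpha'}
\quad\mbox{on }[-\eps_0,\eps_0].
\end{equation}

(e) \emph{Comparing Taylor coefficients.}
Fix $j$, let $p$ be as in \eqref{eq:approx2}, and write $\pi=\sum_i\pi_i\eps^i$.
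By Bernstein's inequality \cite{DL93}, a polynomial of degree at most $n$ which is bounded by $1$ on $[-\eps_0,\eps_0]$ has its $i^\mathrm{th}$ derivative bounded by $C_i(n/\eps_0)^i$ on $[-\eps_0/2,\eps_0/2]$.
Since $n/\eps_0=O(\sigma^{\beta'})$, we obtain
\[
|\pi_j|\le C_j\sigma^{N\alpha'+\beta'j}
\quad\mbox{and}\quad
\pi=\sum_{i\le j}\pi_i\eps^i+O(\sigma^C|\eps|^{j+1})
\]
for $|\eps|\le\eps_0/2$.
On the other hand, \eqref{eq:Gamma2} with $b=\sum_{i\le j}\eps^ib_i$ gives
\[
\Gamma=\sum_{i\le j}b_i(X)\eps^i+O(\sigma^C|\eps|^{j+1}+e^{-c\sigma}).
\]
Together with \eqref{eq:approx2}, this shows that the polynomial $\sum_{i\le j}(b_i(X)-\pi_i)\eps^i$ is $O(\sigma^C\eps_1^{j+1})$ on $[-\eps_1,\eps_1]$, where $\eps_1=\sigma^{-C'}$ and $C'$ is any sufficiently large constant.
Its top coefficient is therefore $O(\sigma^C\eps_1)$, which is bounded for $C'\ge C$.
Hence $b_j(X)=O(\sigma^{N\alpha'+\beta'j})$ for $(\eta/\sigma,p/\sigma^{\alpha'},X)$ in a fixed open set.
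By (a), the claim follows.
\end{proof}

\begin{rem}
The exponent is sharp.
For $P=\Box$ and $H=1$ we have $b_j=(-p^2)^j\mu^{-j-1}$, which has degree $j-1$.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Reduction to the Klein--Gordon Operator}

\subsection{The flat reduction}
In this subsection $p=1$.
We identify constant coefficient operators in $(u,x)$ with polynomials in $(\omega,k)$.
Adjoints of polynomials are taken for real arguments and extended holomorphically.
The part of $\sP$ of degree $0$ is $\sP_0=P_0(\omega,1,k)$.

By Lemma~\ref{lem:flat} there are finite-dimensional Hilbert spaces $W_m$ and injective maps $A_m(0):W_m\to V$ with $\Pi_m(\xi_m)=A_m(0)A_m(0)^*$.
Put
\begin{equation}\label{eq:A}
A_m(k):=\rho(n_k)A_m(0).
\end{equation}
This is a polynomial in $k$.
By equivariance, $A_m(k)$ maps $W_m$ isomorphically onto $\ker P_0(n_k\xi_m)$, and $\Pi_m(n_k\xi_m)=A_m(k)A_m^*(k)$.
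Let $W:=\bigoplus_mW_m$, let $\sm$ act on $W_m$ by $m$, and let $A:W\to V$ have the components $A_m$.
Put
\[
K_0:=2i\partial_u+\Delta-\sm^2 .
\]
Its symbol is $\mu-\sm^2$.

\begin{lem}\label{lem:flatred}
There are constant coefficient differential operators $B$, $F$, and $L=L^*$ with
\begin{equation}\label{eq:flatred}
\sP_0A=BK_0,\qquad \sP_0L+BA^*=1,\qquad B^*A=1+FK_0,\qquad B^*L=-FA^* .
\end{equation}
\end{lem}

\begin{proof}
A polynomial which vanishes where $\mu=m^2$ is divisible by $\mu-m^2$.
Hence $B:=\sP_0AK_0^{-1}$ is a polynomial.
So is $L:=\sP_0^{-1}-AK_0^{-1}A^*$, by \eqref{eq:poles}.
This gives the first two identities.

From $K_0B^*A=A^*\sP_0A=A^*BK_0$ we see that $B_{m'}^*A_m$ vanishes on $\{\mu=m^2\}$ if $m'\neq m$.
Applying $L\sP_0+AB^*=1$ to $A_m$ on this set gives $A_mB_m^*A_m=A_m$, and hence $B_m^*A_m=1$.
This proves the third identity.
Finally, $B^*\sP_0^{-1}=K_0^{-1}A^*$, so that $B^*L=(1-B^*A)K_0^{-1}A^*=-FA^*$.
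\end{proof}

\subsection{The formal reduction}
Put $U:=\sP-\sP_0$.
For an $\End(W)$-valued $Z\in\Ah$ whose part of degree $0$ is $1$, we define
\[
\sA:=(1+LU)^{-1}AZ,\qquad \sB:=B(Z^*)^{-1},\qquad
\sK:=Z^*\big(K_0+A^*U(1+LU)^{-1}A\big)Z .
\]
Then $\sK$ is selfadjoint, and
\begin{equation}\label{eq:inter}
\sP\sA=\sB\sK,\qquad \sB^*\sA\in1+\Ah\,\sK .
\end{equation}
It suffices to check this for $Z=1$.
In that case $\sA=A-LU\sA$ and $\sK=K_0+A^*U\sA$.
By \eqref{eq:flatred},
\[
\sP\sA=BK_0+(1-\sP_0L)U\sA=B\sK,\qquad
B^*\sA=1+FK_0+FA^*U\sA=1+F\sK .
\]

Write $\sK=K_0+T_1+T_2+\cdots$ with $T_j$ of degree $j$.
If we replace $Z$ by $Z(1+Y)$ with $Y$ of degree $j$, then $T_1,\ldots,T_{j-1}$ are unchanged and $T_j$ changes by $Y^*K_0+K_0Y$.
We use two such moves.

First, let $T_j$ have the leading term $S(i\partial_u)^l$ with $l\ge1$ and $S$ transverse.
Then $S=S^*$, and $Y=-\frac14S(i\partial_u)^{l-1}$ removes this term.
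So we can make all $T_j$ transverse.
We then say that $\sK$ is in \emph{normal form}.

Secondly, let $S$ be transverse and selfadjoint, and let $\dot S$ be obtained by differentiating its coefficients with respect to $u$.
The choice $Y=\frac i2S$ changes $T_j$ by
\begin{equation}\label{eq:move}
-\dot S+\tfrac i2[\Delta-\sm^2,S].
\end{equation}
Thus a total $u$-derivative can be traded for terms with fewer $u$-derivatives of $H$.
Afterwards we restore the normal form in the degrees above $j$.

\subsection{Formal solutions}
A \emph{sandwich profile} is a finite sum of products of functions in $\Cooc((0,1))$ of the variable $u$ with harmonic polynomials in $x$.
Let $\F$ be the space of formal Laurent series $\sum_{l\le l_0}p^lf_l(u,x)$ whose coefficients are smooth, vector-valued, and supported in a common set $\R\times(\mbox{compact})$.
We write $\deg$ for the highest power of $p$ which occurs.

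If $\sK$ is in normal form, then $\sK_{\eps H}^{(p)}\psi=0$ is an evolution equation in $u$.
It has a unique solution $\psi=\sum_j\eps^j\psi_j$ with $\psi_j\in\F$ for any value $f_0\in\Cooc(\R^2,W)$ prescribed at one value of $u$.
This solution is found by successive integrations.

\begin{lem}\label{lem:formal}
There is a constant $J$ with the following property.
Let $H$ be a sandwich profile, and let $\psi=\sum\eps^j\psi_j$ solve $\sK_{\eps H}^{(p)}\psi=0$, with $\deg\psi_j\le j$ on $\{u\le0\}$.
Then $\Phi:=\sA_{\eps H}^{(p)}\psi=\sum\eps^j\Phi_j$ satisfies $\deg\Phi_j\le J+j$ on $\{u\ge0\}$.
\end{lem}

\begin{proof}
(a)
Let $I:=\int_{-\infty}^u$.
On the subspace $\F_+\subset\F$ of series which vanish for $u\ll0$, the operators $K_0^{(p)}$ and $\sP_0^{(p)}$ have the inverses
\[
(K_0^{(p)})^{-1}=\sum_{l\ge0}(2ip)^{-l-1}I^{l+1}(\sm^2-\Delta)^l,\qquad
(\sP_0^{(p)})^{-1}=L^{(p)}+A(K_0^{(p)})^{-1}A^* .
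\]
Hence $\sP_{\eps H}^{(p)}$ has a formal inverse $\sum_{j,l}\eps^jp^l\sG_{j,l}$.
Each $\sG_{j,l}$ is a finite sum of products of $I$ and elements of $\A$.
We claim that $\sG_{j,l}=0$ for $l>N'+j$, with $N'$ depending only on $N$ and $\rho$.

Suppose first that $H$ is a polynomial in $(u,x)$.
Then the $\sG_{j,l}$ also act on polynomial multiples of $e^{-i\omega u+ik\cdot x}$ with $\Im\omega>0$.
Applied to this exponential, they produce the Laurent coefficients at $p=\infty$ of $\rho(\lambda_p)^{-1}b_j\,\rho(\lambda_p)$, because both series solve the same recursion.
By Theorem~\ref{thm:Born} these coefficients vanish for $l>N'+j$.
Test functions are superpositions of such exponentials with $\Im\omega=1$, so $\sG_{j,l}$ annihilates them.

The value of $\sG_{j,l}f$ at a point depends only on $f$ and $H$ over a compact $u$-interval, and it depends on them continuously in the $C^\infty$-topology.
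On such an interval a sandwich profile is a limit of polynomial profiles.
Since $N'$ does not depend on the profile, the claim follows.

(b)
Let $\chi(u)$ be smooth, equal to $0$ for $u\le-1$ and to $1$ for $u\ge0$.
By \eqref{eq:inter}, $\sP_{\eps H}^{(p)}\Phi=0$.
Therefore
\[
\sP_{\eps H}^{(p)}(\chi\Phi)=[\sP_0^{(p)},\chi]A\psi .
\]
The coefficient of $\eps^j$ on the right has degree at most $j$ plus a constant.
Now apply the inverse from (a).
\end{proof}

\subsection{The terms of higher degree}
The next lemma is the place where positivity is used decisively.
It removes the loss $J$.

\begin{lem}\label{lem:noloss}
Let $\sK$ be in normal form, let $H$ be a sandwich profile, and let $\psi$ solve $\sK_{\eps H}^{(p)}\psi=0$ with $\psi|_{u=0}=f_0$.
Then $\deg\psi_j|_{u=1}\le j$ for all $j$.
\end{lem}

\begin{proof}
For $u\ge1$ we have $\Phi=A\psi$ and $K_0^{(p)}\psi=0$, hence $\psi=(B^*)^{(p)}\Phi$.
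By Lemma~\ref{lem:formal} the integers $\deg\psi_j|_{u=1}-j$ are bounded above.
Let $l$ be their maximum, and let $j$ be the first index at which it is attained.

The $T_i$ are transverse and selfadjoint.
So, treating $\eps$ and $p$ as real,
\[
\int_{\R^2}\<\psi,\psi\>\big|_{u=1}\,dx=\int_{\R^2}\<f_0,f_0\>\,dx .
\]
The coefficient of $\eps^{2j}p^{2j+2l}$ on the left is the squared $L^2$-norm of the leading coefficient of $\psi_j|_{u=1}$.
It is positive because $W$ is a Hilbert space.
Hence $j=l=0$.
\end{proof}

\begin{lem}\label{lem:linear}
One can choose $Z$ such that $\sK=K_0+\V$, where $\V$ is multiplication by a Hermitian matrix which depends linearly on finitely many of the derivatives $\partial_x^\nu H$.
\end{lem}

\begin{proof}
(a)
Start with a normal form.
Write $T_j=\sum_lT_{j,l}$, where $T_{j,l}$ collects the terms with exactly $l$ $u$-derivatives of $H$ in total.
Each $T_{j,l}$ is selfadjoint, and $T_j^{(p)}=\sum_lp^{2j+l}T_{j,l}$ by \eqref{eq:subst}.
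For $j=1$ all terms with $l\ge1$ are total derivatives.
Using \eqref{eq:move} we arrange that $T_1=T_{1,0}$.

(b)
Let $j\ge2$ and suppose that $T_2=\cdots=T_{j-1}=0$.
Let $l$ be maximal with $T_{j,l}\ne0$.
For the solution in Lemma~\ref{lem:noloss} we have $\psi_0=f_0+O(p^{-1})$, $\deg\psi_i\le i$ for $i<j$, and
\[
2ip\,\partial_u\psi_j=(\sm^2-\Delta)\psi_j-p^2T_1\psi_{j-1}-T_j^{(p)}\psi_0 .
\]
Since $2j+l-1>j$, the coefficient of $p^{2j+l-1}$ in $\psi_j|_{u=1}$ is $\frac i2\int_0^1T_{j,l}f_0\,du$.
By Lemma~\ref{lem:noloss} it vanishes, for all $f_0$ and all sandwich profiles.

Thus every coefficient $\mathcal L$ of $T_{j,l}$ satisfies $\int\mathcal L|_{x=0}\,du=0$.
Here $\mathcal L|_{x=0}$ is a differential polynomial in finitely many independent functions $h_i(u)$, namely the Taylor coefficients of $H$ at $x=0$.
These range over all of $\Cooc((0,1),\R)$.
So the Euler--Lagrange expressions $\mathcal E_i$ of $\mathcal L$ vanish.
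By Euler's identity for homogeneous polynomials, $j\mathcal L$ differs from $\sum_ih_i\mathcal E_i$ by a total $u$-derivative.
Hence $l\ge1$ and $T_{j,l}=\dot S$, where $S$ contains $l-1$ $u$-derivatives.
We may take $S$ selfadjoint.
The move \eqref{eq:move} now lowers $l$.

After finitely many steps $T_j=0$.
These steps change $Z$ only in degrees at least $j$, so the induction on $j$ converges in $\Ah$.

(c)
It remains to show that $\V:=T_1$ has order $0$.
We have $T_1=A^*U_1A+Z_1^*K_0+K_0Z_1$, where the indices indicate degrees.
Insert $H=e_\kappa$, where $\kappa=(\omega',0,q)$ and $q\cdot q=0$.
These complex profiles determine every element of degree $1$.
Write $U_1e_\xi=U_1(\kappa,\xi)e_{\xi+\kappa}$ for $\xi=(\omega,1,k)$.

The symbol of $T_1$ depends only on $q$ and $k$.
To compute its block from $W_m$ to $W_{m'}$, choose $\omega$ and $\omega'$ such that $\mu(\xi)=m^2$ and $\mu(\xi+\kappa)=m'^2$.
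The terms with $Z_1$ drop out and the block equals
\begin{equation}\label{eq:vertex}
A_{m'}^*(k+q)\,U_1(\kappa,\xi)\,A_m(k).
\end{equation}
The map $(u,v,x)\mapsto(u,v+b\cdot x+\frac12|b|^2u,x+bu)$ pulls each metric $g_H$ back to a metric of the same type, and it changes the frame by a constant null rotation.
By naturality, $U_1(n_b\kappa,n_b\xi)=\rho(n_b)U_1(\kappa,\xi)\rho(n_b)^{-1}$.
In view of \eqref{eq:A}, the expression \eqref{eq:vertex} is invariant under $k\mapsto k+b$.
So it is independent of $k$.
\end{proof}

\begin{lem}\label{lem:finite}
For $\sK=K_0+\V$ there are $\sA,\sB\in\A$ which satisfy \eqref{eq:inter} and whose parts of degree $0$ are $A$ and $B$.
\end{lem}

\begin{proof}
Up to a constant factor, $\sK$ is monic of order one in $\partial_u$.
So we can divide by it, with a unique quotient and transverse remainder, both in $\A$ and in $\Ah$.
Write $\sA=\sA'+Y\sK$ with $\sA'$ transverse, and put $\sB':=\sB-\sP Y$.
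Then $\sP\sA'=\sB'\sK$ and
\[
\sB'^*\sA'=\sB^*\sA-\sB^*Y\sK-Y^*\sB'\sK\in1+\Ah\,\sK .
\]
Since $A$ is transverse, $Y$ has no part of degree $0$.

Let $H$ be a sandwich profile and $u_0\in(0,1)$.
Solve $\sK_{\eps H}^{(p)}\psi=0$ with $\psi|_{u=u_0}=f_0$.
Since $\sK_{\eps H}^{(p)}=K_0^{(p)}+\eps p^2\V$, we have $\deg\psi_j\le j$ everywhere.
At $u=u_0$, the series $\Phi_j$ of Lemma~\ref{lem:formal} equals $(\sA'_j)^{(p)}f_0$, where $\sA'_j$ is the part of degree $j$.
By \eqref{eq:subst} it contains only powers $p^l$ with $l\ge2j$.
Lemma~\ref{lem:formal} therefore forces $\sA'_j=0$ for $j>J$.
Thus $\sA'\in\A$, and uniqueness of the division gives $\sB'\in\A$.
\end{proof}

We use these operators from now on.
By the same uniqueness, $\sB^*\sA\in1+\A\,\sK$.
So the relations \eqref{eq:inter} are now identities between differential operators.

\subsection{The linear term}
We now use that the Green's operators respect the light cones of the perturbed metric exactly.

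\begin{lem}\label{lem:V}
We have $\V=H\cdot\mathrm{id}_W$.
\end{lem}

\begin{proof}
It suffices to show that $\V(0)\ge H(0)$ for all small harmonic polynomials $H=H(x)$.
Replacing $H$ by $-H$ then gives equality.
Suppose that, on the contrary, $\<w,\V(0)w\><\nu_1<\nu_2<H(0)$ for a unit vector $w\in W$.
We construct solutions which grow faster than causality allows.

(a)
Let $\tau>0$ be large and $-C\tau^2\le E\le\nu_2\tau^2$.
Define $\xi$ by $e_\xi=e^\theta$ with $\theta:=\tau v-Eu/(2\tau)$.
Then $p=i\tau$ and $g_H^{-1}(d\theta,d\theta)=E-H\tau^2$.
Choose $r'\le r/2$ so small that $H>\nu_2$ on the closure of $\Omega_{r'}$.
There $d\theta/\tau$ ranges over a compact set of timelike covectors.
Hence $\theta(X)-\theta(X')\ge c\tau|X-X'|$ whenever $X,X'\in\Omega_{r'}$ and $X'\in J^-(X)$.

Let $\chi\in\Cooc(\Omega_{r'})$ be equal to $1$ on $\Omega_{r'/2}$.
If $P_H(e_\xi a)=0$, then $\chi e_\xi a=G_+^H[P_H,\chi](e_\xi a)$.
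Suppose that each $C^l$-norm of $a$ on $\supp\chi$ is bounded by a power of $\tau$.
Then Lemma~\ref{lem:weighted} shows that $a$ and each of its derivatives are $O(e^{-c\tau})$ on $\Omega_{r'/4}$.

(b)
Choose $f_0=\chi_0(x)w$ of $L^2$-norm one, supported in $\{|x|<r'/4\}$ and so close to $0$ that $\<w,\V w\><\nu_1$ on its support.
Consider
\[
S:=-\Delta+\sm^2+\tau^2\V
\]
on the unit disc with Dirichlet conditions.
We have $S\ge-C\tau^2$ and $(f_0,Sf_0)_{L^2}\le\nu_1\tau^2+C$.
So the spectral projection of $f_0$ to $(-\infty,\nu_2\tau^2]$ has norm at least $c$.
By comparison with the Dirichlet Laplacian, $S$ has $O(\tau^2)$ eigenvalues in this interval.
Hence there is a normalized eigenfunction $f$, with eigenvalue $E$ as in (a), such that
\begin{equation}\label{eq:lower}
|(f,f_0)_{L^2}|\ge c/\tau .
\end{equation}
By interior elliptic estimates, each derivative of $f$ is bounded by a power of $\tau$ on $\{|x|\le\frac12\}$.

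(c)
For $p=i\tau$ we have $\sK^{(p)}=-2\tau\partial_u-S$.
So $\psi:=e^{-Eu/(2\tau)}f$ solves $\sK^{(p)}\psi=0$.
By Lemma~\ref{lem:boost} and \eqref{eq:inter},
\[
e_\xi a:=e^{\tau v}\rho(\lambda_p)\sA^{(p)}\psi
\]
is a solution of the type considered in (a).
Thus $\sA^{(p)}\psi$ and its derivatives are $O(e^{-c\tau})$ at $u=0$, $|x|<r'/4$.
But $\psi=(\sB^*)^{(p)}\sA^{(p)}\psi$, and $(\sB^*)^{(p)}$ is a differential operator which depends polynomially on $p$.
So $f=O(e^{-c\tau})$ on $\supp f_0$.
This contradicts \eqref{eq:lower}.
\end{proof}

We summarize the results of this section.
Put $K:=2i\partial_u+\Delta-\sm^2+H$.
Then $K_H^{(p)}$ is the Klein--Gordon operator $\Box_{g_H}-\sm^2$, acting on $W$-valued functions of the form $e^{-ipv}\psi(u,x)$.

\begin{thm}[Equivalence principle]\label{thm:equiv}
Let $P$ be admissible and ghost free.
Then there are differential operators $\sA,\sB\in\A$, whose parts of degree $0$ are $A$ and $B$, such that
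\[
\sP\sA=\sB K\qquad\mbox{and}\qquad\sB^*\sA\in1+\A\,K .
\]
\end{thm}

\begin{proof}
Combine Lemmas~\ref{lem:linear}, \ref{lem:finite}, and \ref{lem:V}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The Bound on the Spin}

The reduction in Theorem~\ref{thm:equiv} involves $\rho(\lambda_p)$ and becomes singular at $p=0$.
The operator $P_H$ itself is polynomial in $p$.
We show that these two facts are compatible only for small spin.

\subsection{Scattering on two waves}
Let $\kappa_1,\kappa_2\in\C^4$ have vanishing $p$-component and satisfy $\mu(\kappa_i)=0$.
Then
\[
H=\eps_1e_{\kappa_1}+\eps_2e_{\kappa_2}
\]
is a complex profile.
We compute modulo $\eps_1^2$ and $\eps_2^2$, and we define $\End(V)$-valued polynomials in $(\kappa_1,\kappa_2,\xi)$ by
\[
P_He_\xi=P_0(\xi)e_\xi+\eps_1U'(\xi)e_{\xi+\kappa_1}+\eps_2U''(\xi)e_{\xi+\kappa_2}+\eps_1\eps_2U'''(\xi)e_{\xi+\kappa_1+\kappa_2}.
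\]
If both matrices $P_0(\xi+\kappa_i)$ are invertible, we put
\[
\mathcal T:=U'''(\xi)-U''(\xi+\kappa_1)P_0(\xi+\kappa_1)^{-1}U'(\xi)-U'(\xi+\kappa_2)P_0(\xi+\kappa_2)^{-1}U''(\xi).
\]

\begin{lem}\label{lem:Compton}
Let $\xi=(\omega,p,k)$ with $p\ne0$, and let $\xi':=\xi+\kappa_1+\kappa_2=(\omega',p,k')$.
Suppose that $\mu(\xi)=\mu(\xi')=m^2$ with $m\in\fm$, and that both $P_0(\xi+\kappa_i)$ are invertible.
Put $d_i:=\mu(\xi+\kappa_i)-m^2$.
Then, for all $\phi\in\ker P_0(\xi)$,
\begin{equation}\label{eq:Compton}
\Pi_m(\xi')\,\mathcal T\phi=-p^4\Big(\frac1{d_1}+\frac1{d_2}\Big)\rho(n_{(k'-k)/p})\,\phi .
\end{equation}
\end{lem}

\begin{proof}
We have $\phi=\rho(\lambda_p)A_m(k)w$ for some $w\in W_m$.
We keep the factor $e^{-ipv}$ in all functions and put
\[
\psi:=\Big(e_\xi-\eps_1\frac{p^2}{d_1}e_{\xi+\kappa_1}-\eps_2\frac{p^2}{d_2}e_{\xi+\kappa_2}\Big)w .
\]
Then $K_H^{(p)}\psi=-\eps_1\eps_2\,p^4(d_1^{-1}+d_2^{-1})\,e_{\xi'}w$.
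The section $\Phi:=\rho(\lambda_p)\sA_H^{(p)}\psi$ has the form
\[
\Phi=\phi\,e_\xi+\eps_1\phi_1e_{\xi+\kappa_1}+\eps_2\phi_2e_{\xi+\kappa_2}+\eps_1\eps_2\phi_{12}e_{\xi'} .
\]
By Theorem~\ref{thm:equiv}, $P_H\Phi=\rho(\lambda_p)\sB_H^{(p)}K_H^{(p)}\psi$ is a multiple of $\eps_1\eps_2$.
The terms of first order determine $\phi_1$ and $\phi_2$.
The term of second order then reads
\[
P_0(\xi')\phi_{12}+\mathcal T\phi=-p^4(d_1^{-1}+d_2^{-1})\,\rho(\lambda_p)B_m(p\omega',k')w .
\]
Apply $\Pi_m(\xi')=\rho(\lambda_p)A_m(k')A_m^*(k')\rho(\lambda_p)^{-1}$, which annihilates the first term.
By \eqref{eq:flatred}, $A_m^*B_m=1$ where $\mu=m^2$.
Finally, $\rho(\lambda_p)A_m(k')w=\rho(n_{(k'-k)/p})\phi$ by \eqref{eq:A}.
\end{proof}

\subsection{Proof of the main theorem}
We let $p\to0$ while all other components of the momenta stay bounded.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a)
Fix $m\in\fm$.
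Choose $y>\max\fm$ so large that $m^2/y$ is smaller than every positive element of $\fm$.
For small $p>0$ put $y':=(p^2-m^2)/y$ and $s:=-(y+y')$, and define
\[
\hat\xi:=\begin{pmatrix}p&y\\y'&p\end{pmatrix},\quad
\hat\kappa_1:=\begin{pmatrix}0&s\\0&0\end{pmatrix},\quad
\hat\kappa_2:=\begin{pmatrix}0&0\\s&0\end{pmatrix},\quad\mbox{so that}\quad
\hat\xi'=\begin{pmatrix}p&-y'\\-y&p\end{pmatrix}.
\]
Then $\mu(\xi)=\mu(\xi')=m^2$, $d_1=-sy'$, $d_2=-sy$, and $d_1+d_2=s^2$.
As $p\to0$, the number $s$ has a nonzero limit.

We have $\mu(\xi+\kappa_1)=y'^2+p^2$ and $\mu(\xi+\kappa_2)=y^2+p^2$.
By the choice of $y$, these numbers stay away from the squares of the elements of $\fm$, with one exception.
If $m=0$, then $\mu(\xi+\kappa_1)=d_1$ is positive and tends to $0$.
In either case \eqref{eq:poles} shows that $P_0(\xi+\kappa_i)$ is invertible and that $d_iP_0(\xi+\kappa_i)^{-1}$ is bounded.
Hence $d_1d_2\,\Pi_m(\xi')\mathcal T$ is bounded.

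Put $n:=n_{(k'-k)/p}$.
Multiplying \eqref{eq:Compton} by $d_1d_2$ we find that $p^4\rho(n)$ is bounded on $\ker P_0(\xi)$ as $p\to0$.
Now interchange $\xi$ and $\xi'$ and replace $\kappa_i$ by $-\kappa_i$.
The two intermediate momenta are the same as before.
So $p^4\rho(n)^{-1}$ is bounded on $\ker P_0(\xi')$.

(b)
Let $\iota:=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.
Both $n$ and the constant element $(\iota,\iota)$ map $\xi$ to $\xi'$.
Thus $\gamma:=(\iota,\iota)^{-1}n$ fixes $\xi$.
By (a), both operators $p^4\rho(\gamma)^{\pm1}$ are bounded on $\ker P_0(\xi)$, and hence so are their eigenvalues.

Both components of $\gamma$ are equal to
\[
\begin{pmatrix}0&-1\\1&s/p\end{pmatrix}.
\]
This matrix has eigenvalues $\zeta^{\pm1}$ with $|\zeta|\ge c/p$.
So $\gamma$ is conjugate to the rotation $r_\zeta$.
The conjugating element carries $\hat\xi$ to a fixed point of $r_\zeta$, that is, to a nonzero diagonal matrix with determinant $m^2$.
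If its lower right entry vanishes, we apply $(\iota,\iota)$, which interchanges the diagonal entries and turns $r_\zeta$ into $r_{1/\zeta}$.
A complex boost, which commutes with the rotations, then moves the matrix to $\hat\xi_m$.

Consequently, for each weight $h$ of $\ker P_0(\xi_m)$, one of the operators $\rho(\gamma)^{\pm1}$ has the eigenvalue $\zeta^{2|h|}$ on $\ker P_0(\xi)$.
It follows that $p^{4-2|h|}$ is bounded as $p\to0$.
Hence $|h|\le2$.
\end{proof}

\subsection{Higher dimensions}
Definitions~\ref{def:natural} and \ref{def:ghost} make sense in every dimension $n$, with the spin group of $n$-dimensional Minkowski space in place of $\SL(2,\C)$.
We define the spin as before, by the weights of the rotations of the $(x_1,x_2)$-plane on the spaces $\ker P_0(\xi_m)$.
For $m>0$ the largest weight of an irreducible representation of the little group is the first entry of its highest weight.

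\begin{cor}
In every dimension $n\ge4$, an admissible, ghost-free natural operator has spin at most $2$.
\end{cor}

\begin{proof}
Let $T$ be a flat torus of dimension $n-4$ with the trivial spin structure.
If $M$ is a four-dimensional globally hyperbolic vacuum spacetime, then $M\times T$ is globally hyperbolic and Ricci flat.
Restricting $P$ to sections which are constant along $T$ defines a formally selfadjoint natural operator in dimension four.
By uniqueness, the Green's operators of $P$ commute with the translations of $T$.
Hence the restricted operator is admissible.
Its flat symbol is the restriction of $P_0(\xi)$ to $\C^4$.
So it is ghost free, by the criterion for fixed $\vec k$ in the proof of Lemma~\ref{lem:flat}, and it has the same spin as $P$.
Now apply Theorem~\ref{thm:main}.
\end{proof}

\subsection{Consequences and limitations}
Apart from Minkowski space, the proof uses Green hyperbolicity only on the spacetimes $(\Omega_r,g_H)$.
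So take any ghost-free Lagrangian of spin greater than two on Minkowski space, such as those of Singh and Hagen \cite{SH74}, and extend it in any way to a natural, formally selfadjoint operator.
The extension fails to be Green hyperbolic on a bounded region of some plane-fronted vacuum wave.
All polynomial curvature invariants of these waves vanish, so restricting the size of such invariants does not help.
In particular, the quantizations of \cite{BG12} cannot produce a ghost-free field of spin greater than two from a natural operator, not even on the category of vacuum spacetimes.

The theorem concerns finitely many fields and operators which are themselves Green hyperbolic.
It makes no statement about infinite towers of fields, about equations with gauge symmetry, or about theories which are defined only for a fixed nonzero cosmological constant.
Nor do we claim that the bound is attained by massless particles.

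%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
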